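# Polynomial corrections for anisotropic bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bootstrap percolation on $[L]^2$ with the $(1,2)$-neighbourhood and threshold $3$. Duminil-Copin, van Enter and Hulshof found the logarithm of the critical length at density $p$ up to an error $o(p^{-1}\log\frac1p)$. We find it up to an error $p^{-1/3}\log^{O(1)}\frac1p$. Four further terms appear, of orders $p^{-1}$, $p^{-2/3}$, $p^{-1/2}\log\frac1p$ and $p^{-1/2}$. The last two measure the entropy of the growth trajectory. This determines the critical probability up to $(\log L)^{-5/3+o(1)}$.

## 1. Introduction

### 1.1 Motivation and statement of the main result

In many bootstrap percolation models a large box is invaded from one rare droplet, and the finite-size corrections are governed by the probability that this droplet forms. We study the standard example in which the droplet is far wider than it is tall.

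Let $\mathcal N=\{(\pm1,0),(\pm2,0),(0,\pm1)\}$. Starting from a set $S\subset\mathbb Z^2$ of infected sites, a site $v$ becomes infected once three sites of $v+\mathcal N$ are infected. Write $\langle S\rangle$ for the final infected set. Under $\mathbb P_p$, the set $\mathcal S$ contains each site independently with probability $p$. A rectangle $R$ is *internally filled* (IF) if $R\subset\langle\mathcal S\cap R\rangle$, and
$$p_c(L)=\inf\{p:\mathbb P_p([L]^2\text{ is IF})\ge1/2\}.$$
With the constants $c_1,c_2$ of Section 1.3, put
$$\Phi(p)=\frac1{6p}\log^2\frac{3e}{8p}+\frac{c_1}p+\frac{4\pi}{3^{11/6}\,p^{2/3}}-2\sqrt{\frac{2+\sqrt2}{3p}}\,\log\frac1p-\frac{c_2}{\sqrt p}.\tag{1.1}$$

**Theorem 1.1.** *For large $L$, let $p_*(L)$ be the small solution of $\Phi(p)=2\log L$. There is a constant $C$ such that*
$$|p_c(L)-p_*(L)|\le\frac{(\log\log L)^C}{(\log L)^{5/3}}.$$

The model is due to Gravner and Griffeath [7]. Van Enter and Hulshof [6] found the order of $p_c$, and Duminil-Copin and van Enter [4] found its leading constant. The most precise published result known to us is that of Duminil-Copin, van Enter and Hulshof [5]. With $L_2=\log\log L$ and $L_3=\log L_2$, it reads
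$$12\,p_c\log L=L_2^2-4L_2L_3+\big(2\log\tfrac{9e}2+o(1)\big)L_2 .$$
Its relative error is $o(1/\log\log L)$, against $(\log L)^{-2/3+o(1)}$ in Theorem 1.1. Iterating the equation for $p_*$ extends this formula to all orders in $1/L_2$. The last three terms of (1.1) lie beyond all of those orders.

### 1.2 Internally filling a square

We deduce Theorem 1.1 from the following estimate.

**Theorem 1.2.** *There is a constant $C$ such that, for small $p$ and $p^{-4}\le L\le\exp(p^{-3/2})$,*
$$\Big|\log\mathbb P_p([L]^2\text{ is IF})-\min\{0,\,2\log L-\Phi(p)\}\Big|\le p^{-1/3}\log^C\tfrac1p .$$
*If moreover $2\log L\ge\Phi(p)+p^{-1/3}\log^C\frac1p$, the probability tends to $1$ as $p\to0$.*

### 1.3 The constants

For $\Lambda\ge4$ and $t>0$ put
$$X=\frac{\Lambda(\Lambda-4)}{8\Lambda+10},\qquad Y=\log\Big(1+\frac1{t+t^2+t^3}\Big),\qquad f=\log\Big(1+\frac{t^3}{1+t+t^2}\Big).\tag{1.2}$$
These become functions of $\nu\in(0,21/8]$ through
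$$\nu=\frac{(8\Lambda+10)^2}{\Lambda(8\Lambda^2+20\Lambda-40)}=\frac{t^3(3+2t+t^2)}{1+2t+3t^2}.\tag{1.3}$$
With a dot for $d/d\nu$ and $\rho=2+\sqrt2$,
$$c_1=\frac{\pi^2}{18}-\frac16\log^2\frac{8e}7-\int_0^{21/8}\Big(\dot X\,(\nu Y+f)+\frac1{3\nu}\log\frac{3e}\nu\Big)d\nu,$$
$$c_2=2\sqrt\rho\,\bigg(\frac1{\sqrt3}\log\frac{21}{16}+\int_0^{21/8}\Big(\sqrt{\nu\,\Theta(X,Y)\,\dot X\dot Y}-\frac1{\sqrt3\,\nu}\Big)d\nu\bigg).$$
The bounded function $\Theta\ge1$ accounts for growth through the corners of the droplet. It is the convergent series (2.5), each term of which is a finite computation.

### 1.4 Comparison with the two-neighbour model

For the two-neighbour model, Holroyd [12] found the leading term. Gravner and Holroyd [8] discovered an entropic correction of order $p^{-1/2}$, and Hartarsky and Morris [10] proved this order sharp. Hartarsky and Teixeira [11] computed its coefficient for the Froböse variant, with error $O(p^{-1/3}\log^2\frac1p)$, and extended their method to the two-neighbour model. The number $2+\sqrt2$ appears in their work. The modified model is treated in [9].

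An entropic effect in the anisotropic model was anticipated in [5]. The last two terms of (1.1) evaluate it.

We do not locate $p_c$ within its critical window, which would require a polylogarithmic error in Theorem 1.2. The first stage of growth confines a random walk to a strip of width about $p^{-1/3}$. We therefore expect a further term of order $p^{-1/3}$, but we do not prove this.

### 1.5 About the proofs

We cut the growth into blocks of about $p^{-2/3}$ rows. In a block, each side of the droplet meets obstacles, which must be removed by infected sites in the corners. Each removal constrains the order in which the four sides advance. We count the consistent systems of constraints using deletion–contraction, as for acyclic orientations [14], and partially commutative words [3].

For the upper bound, the classical perimeter argument (see [2]) shows that wide clusters of cooperating sites are very expensive. This reduces the problem to local growth, in the spirit of [11].

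Spanning pairs and their arrangement in paths come from [5]. The merging of rectangles and the variational principle descend from [1] and [12].

### 1.6 Notation and definitions

Throughout, $p$ is small,
$$\ell=\log\tfrac1p,\qquad m=\lfloor p^{-2/3}\rfloor,\qquad K=10^4,$$
and $c,C>0$ are constants that may change. The notation $\tilde O$ hides powers of $\ell$. Distances are in the supremum norm. The *box* of a set is the smallest rectangle containing it.

For a rectangle $R$, let $R^+$ be $R$ enlarged by $5K$ columns on the left and right, and by two rows above and below. For rectangles $A\subset B$, the two *strips* are the parts of $B\setminus A$ in the rows of $A$. The two *bands* are the parts of $B^+$ above and below those rows. The four *sides* (east, west, north, south) are the intervals of columns or rows of $B$ beyond $A$, with the distance from $A$ as coordinate. Definitions made for north and east are reflected for the other sides.

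We use Harris' inequality and this case of Janson's inequality [13]: given $n$ pairs of sites, each meeting $O(1)$ others, no pair lies in $\mathcal S$ with probability at most $\exp(-np^2+O(np^3))$.

### 1.7 The structure of this paper

Section 2 computes the rates of growth. Section 3 proves the lower bound, and Sections 4 and 5 the upper bound. The variational estimates are deferred to Section 6, and Section 7 completes the proofs.

## 2. The rates of growth

### 2.1 Horizontal growth

Let columns $1,2,\dots$ be *vacant* independently with probability $q=e^{-Y}$, where $Y\ge c$, and *occupied* otherwise. A *gap* is three consecutive vacant columns. A *hole* is a maximal run of at least three. With $t,f$ as in (1.2), put
$$s_j=(1-q)q^{j-1}e^{jf}=\frac{t^j}{t+t^2+t^3},\qquad\sum_{n\ge0}u_nz^n=\frac1{1-s_1z-s_2z^2-s_3z^3}.$$
Thus $u_n\le1$ is a renewal sequence with limit $u_\infty=1/(s_1+2s_2+3s_3)$. By aperiodicity and compactness, $z=1$ is the only pole in a disc of radius $1+c$, for all $t$ in a complex neighbourhood of any fixed interval $[0,T]$. Hence $u_n=u_\infty+O(e^{-cn})$ and $\partial_tu_n=O(1)$.

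Let $\mathcal H$ be a family of holes of lengths $l_1,\dots,l_r$, cutting $[0,n]$ into intervals of sizes $d_0+1,\dots,d_r+1$. Splitting at occupied columns, the probability that column $n$ is occupied and that the holes before it are exactly $\mathcal H$ equals
$$e^{-nf}\,u_{d_0}s_{l_1+1}u_{d_1}\cdots s_{l_r+1}u_{d_r}.\tag{2.1}$$
Define $\mathrm{wt}(\mathcal H)=u_\infty s_{l_1+1}u_{d_1}\cdots u_{d_{r-1}}s_{l_r+1}$ and $\mathrm{wt}(\varnothing)=1$. In (2.1), a group of holes preceded by at least $\ell^2$ gap-free columns contributes $1+O(p)$ times its weight. Any hole of length $l$ contributes at most $t^l$.

Differentiating (1.2) gives
$$\phi(Y):=-\frac{df}{dY}=\frac{t^3(3+2t+t^2)}{1+2t+3t^2}=u_\infty(3s_4+2s_5+s_6).\tag{2.2}$$
A column *plugs* a hole if it belongs to every gap of that hole. By (2.2), $\phi$ is the total weight of the holes plugged by a given column. We have $\phi\asymp t^3\asymp e^{-3Y}$. Both $d\log\phi/d\log t$ and $-dY/d\log t$ are smooth and positive for $t\in[0,\infty)$.

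### 2.2 Vertical growth

A *spanning pair* for row $j$ consists of a site $v$ of that row, its *anchor*, and one of the eight sites
$$v+(1,0),\ \dots,\ v+(4,0),\qquad v+(\pm1,1),\qquad v+(\pm2,1).$$
The last four pairs are *diagonal*. A spanning pair for the row above an infected rectangle, lying within its columns, fills that row.

A *path* of length $k$ is a set of $k+1$ sites containing a spanning pair for each of $k$ consecutive rows, which it *covers*. Its anchor is that of its first row. Every covered row except the last holds exactly one site. Up to translation there are $n_1=8$ paths of length one, and
$$n_k=4^{k-2}(16+26)\qquad(k\ge2).$$
Here $16$ counts the diagonal endings, and $26=4\cdot8-\binom42$ counts the horizontal pairs meeting the four positions diagonal to a given site.

For $X>0$ and $\Lambda$ related by (1.2), give a shape $P$ of length $k$ the weight $\gamma(P)=X\Lambda^{-k}$. These weights sum to one. Let $\gamma_k=n_kX\Lambda^{-k}$ and $\mu=\sum k\gamma_k$. Differentiating $\sum n_k\Lambda^{-k}=1/X$ gives $\chi(X):=X\mu=\Lambda\,dX/d\Lambda$. Since $X=\frac\Lambda8-\frac{21}{32}+\frac{105}{16(8\Lambda+10)}$,
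$$\chi(0)=\tfrac8{21},\qquad1\le\chi'=1+O((1+X)^{-2}),\qquad\chi''=O((1+X)^{-3}).\tag{2.3}$$
Thus (1.3) says that $\nu=1/\chi(X)=\phi(Y)$.

The renewal sequence $(r_n)$ of $(\gamma_k)$ has generating function $(1-4z/\Lambda)/((1-z)(1+\zeta z))$, where $\zeta=10X/\Lambda^2\le1/(3\mu)$. Hence $r_n=\mu^{-1}+(1-\mu^{-1})(-\zeta)^n$, and for $n\ge1$,
$$|\mu r_n-1|\le3^{-n},\qquad\gamma_n\le C\mu^{-1}e^{-n/\mu},\qquad\sum_{k\le n}k\gamma_kr_{n-k}\le C.\tag{2.4}$$

### 2.3 Cores and steps

Run the dynamics one site at a time. Call a site *new* if it was not initially infected, and let it choose three previously infected neighbours as *parents*. We count a site among its own ancestors. The *core* of a site is the set of its initial ancestors. Rectangles are stable, so the box of the core contains all the ancestors.

A *ladder* is a finite set whose rows form an interval, and in which any two sites that are alone in two consecutive rows form a diagonal pair. Its *excess* is its size minus its height.

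We count boundary edges in the $6$-regular graph given by $\mathcal N$. A set of at least two sites in one row has at least six horizontal boundary edges, with equality only for an interval or for two sites at distance two. Indeed, the count is twice the sum of its numbers of runs in $\mathbb Z$, $2\mathbb Z$ and $2\mathbb Z+1$. A single site has four.

**Lemma 2.1.** *A core is a ladder. If its excess is $j$, its width is at most $6j+3$.*

*Proof.* The new ancestors form a connected set, so their rows form an interval. Each has a horizontal parent, so each of these rows meets the core. The core extends at most one row further in each direction.

Suppose two consecutive rows hold one core site each. The first new ancestor in these rows has only one horizontal parent, so both vertical neighbours are parents. The two core sites therefore form a diagonal pair.

Let the core have width $w$ and height $h$. Adding a site with three infected neighbours does not increase the edge boundary, so the set of ancestors has at most $6(h+j)$ boundary edges. It meets at least $(w+1)/2$ columns, and has at least two sites in all but at most two rows. Hence $6(h+j)\ge(w+1)+(6h-4)$. ∎

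Let $Q$ be a quadrant, or a rectangle with both dimensions at least $3$. Its *flanks* consist of the sites in its rows that are within three columns of $Q$ and outside $Q$. Its *lids* consist of the sites just above or below $Q$, except those next to a corner of $Q$.

In a run started from $Q$ and a finite set, a *trigger* is an infected site that lies in a flank, or is new and lies in a lid, while none of its other ancestors has this property. It defines a *step*, which adds to $Q$ the next column or row on that side. The *support* of the step is the core of the trigger minus $Q$.

A *piece* for row $j$ is one of the following:

- a spanning pair for row $j$;
- two sites in row $j$ and one in row $j+1$;
- one site in row $j$, two in row $j+1$, and a fourth in row $j+1$ or $j+2$.

The last two kinds are *defects*. The last kind covers rows $j$ and $j+1$, and the others cover row $j$. A piece has at most one site above the rows it covers.

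**Lemma 2.2.** *Let $z$ be a trigger for $Q$.*

*(a) The support and $Q$ infect the added row or column. The core has at most six sites in $Q$, all in its top and bottom rows. If the core has width at most $K$, the support is connected by jumps of length at most $K$.*

*Now let $z$ be new. Up to reflection, either $z$ is in the upper lid, or it is in the top row of a flank and its upper neighbour is a parent. Let $j$ be the row above $Q$, and let $M$ be the part of the core in rows $\ge j$.*

*(b) In the lid case, $M$ contains a piece for row $j$.*

*(c) Suppose the ladder $M$ has excess zero. In the lid case, its site in row $j+1$ lies in a column of $Q$. In the flank case, the site above $z$ belongs to $M$.*

*Proof.* (a) An infected flank site infects the site of its row next to $Q$, and the column follows. A new lid site has a horizontal parent. Either this parent is adjacent to it or the site between them becomes infected, and the row follows.

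A new site with a non-corner parent in $Q$ lies in a flank or lid, so only $z$ can have such parents. A new trigger in a flank has at most two horizontal neighbours outside that flank, so it has a parent outside the rows of $Q$. This gives the dichotomy and the claim about the core. The support misses at most two rows of the core, and they are not adjacent, which gives connectivity.

(b) Suppose $M$ has no spanning pair for row $j$. The first new ancestor in row $j$ then has a new upper parent. So $M$ meets rows $j$ and $j+1$, and we are done if it has two sites in row $j$.

Otherwise consider the first new ancestor in row $j+1$. Its lower neighbour is not a parent, since that site would be initial and would form a diagonal pair with a horizontal parent. So it has two horizontal parents in $M$. Its third parent is either horizontal and in $M$, or lies in row $j+2$, which then meets $M$.

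(c) In the flank case, suppose that the site above $z$ is new. In both cases row $j$ now contains a new ancestor. Let $T$ be the set of ancestors in rows $\ge j$, let $h$ be its height, and let $T_j$ be its bottom row. Let $n$ be the number of new sites of $T_j$ with a parent below.

There are at least $3(|T|-h)-n$ edges inside $T$, so $T$ has at most $6h+2n$ boundary edges. Every row but the top one has at least two sites, so at least $6h-2$ boundary edges are horizontal. At least $2|T_j|\ge2n+2$ are vertical. Equality therefore holds throughout, and:

- every new site of $T_j$ has its lower neighbour as a parent;
- $T_j$ is an interval or two sites at distance two;
- every column of $T$ meets $T_j$.

In the flank case the first statement is false for the site above $z$, a contradiction. In the lid case it shows that no new site of $T_j$ lies above a flank. By the second statement, all new sites of $T_j$ then lie in columns of $Q$. The site of $M$ in row $j+1$ is not in the column of its site in row $j$, so the third statement completes the proof. ∎

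### 2.4 Growth through a corner

Let $P$ be a path of length $k$ anchored at the origin, let $N=100k$, and let $\mathcal H$ be a family of holes in $(-N,N]$. Write $Q(i,j)=(-\infty,i]\times(-\infty,j]$.

The move $(i,j)\to(i+1,j)$ is *free* if columns $i+1,i+2,i+3$ do not form a gap. The move $(i,j)\to(i,j+1)$ is *free* if $P$ does not cover row $j+1$. A move is *legal* if it is free or the new quadrant lies in $\langle Q(i,j)\cup P\rangle$. Call $\mathcal H$ *passable* if legal moves lead from $(-N,-N)$ to $(N,N)$. The empty family is passable. Summing over shapes, define
$$\theta(P,Y)=\sum_{\mathcal H\text{ passable}}\mathrm{wt}(\mathcal H),\qquad\Theta(X,Y)=\sum_P\gamma(P)\,\theta(P,Y).\tag{2.5}$$

By Lemmas 2.1 and 2.2(a), a step with support in $P$ has a core of width at most $45$, contained in $[-60k,60k]^2$. It is therefore valid for any rectangle that agrees with the quadrant near this square.

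**Lemma 2.3.** *A passable family can be passed by free moves and steps with support in $P$. For $Y\ge c$,*
$$1\le\theta(P,Y)\le1+Ct^3,\qquad|\partial_Y\Theta|+|X\partial_X\Theta|\le C.$$

*Proof.* Make such moves inside $[-N,N]^2$ for as long as possible. If we are stuck at $(i,j)\ne(N,N)$, take the first move of a legal route that leaves $Q(i,j)$. If it is free, so is the parallel move from $(i,j)$. Otherwise $\langle Q(i,j)\cup P\rangle$ contains a flank site or a new lid site, and the first of these is a trigger. Both cases are contradictions.

We claim that every gap is within $50$ columns of a site in the first or last covered row. Consider the step that enters the gap. By Lemma 2.2(c), either its support contains two sites of the last row, or some $v\in P$ lies in the columns of the gap, at most one row above the quadrant. In the first case we are done. In the second, suppose that $v$ is alone in its row and is not the anchor. The row below $v$ was added at a time when $v$ was outside the columns of the quadrant. By Lemma 2.2(c), the support of that step contains two sites of the last row, and it also contains $v$. This proves the claim.

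So $\theta$ is a sum of boundedly many products of boundedly many factors, and the bounds on $\theta$ and $\partial_Y\Theta$ follow from Section 2.1. Finally, $X\partial_X\log\gamma(P)=1-k/\mu$. ∎

### 2.5 The cost of a trajectory

For $x,y\ge0$ put
$$\tilde X=\frac{1-e^{-8p^2x}}{8p},\qquad\kappa_V(x)=\frac{pe^{-8p^2x}}{\chi(\tilde X)},\qquad\kappa_H(y)=p\min\{3,\phi(py)\}.$$
The costs of a row and of a column will be $G(x)=\int_x^\infty\kappa_V$ and $F(y)=\int_y^\infty\kappa_H$. From now on $\Lambda,\gamma,\mu,r_n$ are evaluated at $\tilde X$, and $\Theta$ at $(\tilde X,py)$. With $\lambda=\min\{x+1/p,\,p^{-2}\}$, (2.3) gives
$$\begin{gathered}e^{-G(x)}=(1+O(p))\,p\Lambda,\qquad\mu\asymp1+\frac1{px},\qquad\mu\kappa_V=\frac{pe^{-8p^2x}}{\tilde X}\le\frac1x,\\ -(\log\kappa_V)'=8p^2+\kappa_V\chi'(\tilde X)\asymp\frac1\lambda .\end{gathered}\tag{2.6}$$
The function $F$ is bounded, and $F(y)\le f(py)$, with equality when $\kappa_H(y)<3p$.

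For $0<\kappa\le\kappa_0:=21p/8$, define $\hat x(\kappa),\hat y(\kappa)$ by $\kappa_V(\hat x)=\kappa_H(\hat y)=\kappa$. Then $\kappa|\hat x'|\asymp\lambda$ and $\kappa|\hat y'|\asymp1/p$. The logarithms of both quantities are Lipschitz in $\log\kappa$, uniformly in $p$. The cost and the entropy of this curve are
$$W=\int_0^{\kappa_0}\hat x\hat y\,d\kappa,\qquad\mathcal E=2\int_0^{\kappa_0}\sqrt{\rho\kappa\Theta\hat x'\hat y'}\,d\kappa .$$
The integrand of $\mathcal E$ is $O(\kappa^{-1}\sqrt{\kappa\lambda/p})$, and $\kappa\lambda\le C$.

Finally, let
$$\Gamma(y)=\int_0^\infty\min\{\kappa_V(x),\kappa_H(y)\}\,dx,\qquad J(x,y)=xF(y)+\int_0^y\Gamma .$$
Then $\int_0^\infty\Gamma=W$ and
$$\partial_xJ=F(y),\qquad\partial_yJ=G(x)-\Delta,\qquad\Delta=\int_0^x(\kappa_H(y)-\kappa_V)_++\int_x^\infty(\kappa_V-\kappa_H(y))_+\ge0.\tag{2.7}$$

### 2.6 Diagrams

A *diagram* is a finite set of *objects*, each with a *column mark* on the east or west side and a *row mark* on the north or south side, together with a linear order of the marks on each side. Each object has type $\mathsf H$, $\mathsf V$ or $\mathsf T$. The diagram is *feasible* if its marks can be given real times, strictly increasing along each side, such that:

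- for type $\mathsf H$, the row mark precedes the column mark;
- for type $\mathsf V$, the column mark precedes the row mark;
- for type $\mathsf T$, the two times are tied.

Give the three types the weights $\kappa$, $\kappa$ and $\kappa(\Theta-1)$, where $1\le\Theta\le C$. If side $v$ has length $l_v$ and carries $d_v$ marks, set
$$Z=\sum_{\text{feasible diagrams}}(\text{product of weights})\prod_v\frac{l_v^{d_v}}{d_v!},\qquad\Psi(z)=z+2\sqrt{\rho\Theta z}.$$
Let $a$ be the sum of the east and west lengths, and $b$ that of the other two. The diagrams with $d$ objects, feasible or not, contribute $((\Theta+1)\kappa ab)^d/d!$ to such a sum. Note also that $|\Psi(z)-\Psi(z')|\le C(1+|z-z'|)$.

**Lemma 2.4.** *We have $Z\le e^{\Psi(\kappa ab)}$. Given $a$ and $b$, some choice of the four lengths gives $Z\ge c(1+\kappa ab)^{-2}e^{\Psi(\kappa ab)}$.*

*Proof.* Write $Z$ as the sum over $d$ of $1/d!$ times an integral over the locations of $d$ labelled objects in four corner rectangles, of total area $ab$.

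Fix the locations and the constraints of all objects but one. Under these constraints, the possible differences between the two times of the remaining object form an open interval $I$, possibly empty. We have
$$\mathbf 1_{I\cap(0,\infty)\ne\varnothing}+\mathbf 1_{I\cap(-\infty,0)\ne\varnothing}=\mathbf 1_{I\ne\varnothing}+\mathbf 1_{0\in I}.$$
Apply this to each object in turn. It leaves unconstrained objects of weight $\kappa$, which contribute $e^{\kappa ab}$, and tied objects of weight $\kappa\Theta$.

A feasible diagram of $d$ tied objects is a word of length $d$ in the four corners, up to commutation of opposite corners. Split the word into maximal runs from one opposite pair. The number $h_d$ of such diagrams then has generating function
$$\frac1{2(1-z)^2-1}=\frac1{1-4z+2z^2},$$
so $\rho^d\le h_d\le2\rho^d$, with $h_0=1$.

Since $\prod_vl_v^{d_v}/d_v!\le(ab)^d/d!^2$ and $1+2\sum_{d\ge1}z^d/d!^2\le e^{2\sqrt z}$, the upper bound follows. The average of $\prod_vl_v^{d_v}/d_v!$ over uniform splittings of $a$ and $b$ is $(ab)^d/(d+1)!^2$. Stirling's formula for the largest term gives the lower bound. ∎

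## 3. The lower bound of Theorem 1.2

**Proposition 3.1.** *With $n=\lceil p^{-4}\rceil$, we have $\log\mathbb P_p([n]^2\text{ is IF})\ge-W+\mathcal E-\tilde O(p^{-1/3})$.*

We first treat one block.

**Lemma 3.2.** *Let $p^{-3/4}\le x\le C\ell p^{-2}$, $\kappa=\kappa_V(x)=(1+O(p))\kappa_H(y)$, $a\asymp p^{1/3}\lambda$ and $b\asymp m$. Every $x\times y$ rectangle $A$ lies in an $(x+a)\times(y+b)$ rectangle $B$ such that*
$$\log\mathbb P_p\big(B\subset\langle A\cup(\mathcal S\cap B^+)\rangle\big)\ge-aF(y)-bG(x)+\Psi(\kappa ab)-\tilde O(\mu).$$

*Proof.* Put $D=\lceil\mu\ell^2\rceil$ and $d_*=\lceil Cp^{-1/3}\rceil$. Since $\kappa ab=O(p^{-1/3})$, diagrams with more than $d_*$ objects contribute at most half of $Z$. Let $a'=a-10^4Dd_*$ and $b'=b-10^4Dd_*$. These are positive, and $\kappa(ab-a'b')=\tilde O(\mu)$. Take the four lengths given by Lemma 2.4 for $a',b'$, and choose $B$ so that each side exceeds its length by at least $3000Dd_*$.

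Call a strip column occupied if it meets $\mathcal S$. By independent thinning, make the vacancy probability exactly $e^{-py}$. A *plan* consists of:

- a feasible diagram with at most $d_*$ objects, and integer positions for its marks, more than $1000D$ from each other and from the ends of their sides;
- for each $\mathsf H$ object, the site specified by its two marks, and a hole plugged by its column;
- for each $\mathsf V$ or $\mathsf T$ object, a path of length at most $D$ anchored at the site specified by its marks, and for type $\mathsf T$ a non-empty passable family of holes;
- further paths of length at most $D$, inside the columns of $A$ and at mutual distance greater than $4$, covering each remaining row of $B$ outside $A$ exactly once.

The plan is *realised* if its sites are infected, its holes are exactly the holes of the strips, the last column of each strip is occupied, and the bands contain:

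1. no other infected site within distance $4$ of its sites, or in the columns of an $\mathsf H$ hole;
2. for the first row of each path inside the columns of $A$, no infected spanning pair anchored further left in those columns;
3. for the first row of each other path, no infected spanning pair outside that path.

Distinct plans give disjoint events. Indeed, conditions 1–3 identify the paths one after another, moving away from $A$. The holes then determine the types and the $\mathsf H$ sites.

A realised plan fills $B$. Give each mark a zone of radius $100D+3$. Outside the zones every side can advance freely. Cross the zones in the order of the feasible times. At the column mark of an $\mathsf H$ object, its row has been reached, so its site plugs the hole. At the row mark of a $\mathsf V$ object, its path lies within the current columns. The other marks of these objects present no obstacle. The two zones of a $\mathsf T$ object are crossed together by Lemma 2.3.

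It remains to sum the probabilities. Condition 1 forbids $O(b+bd_*)=O(1/p)$ sites. Given condition 1, the other two conditions concern only pairs disjoint from the plan. By Harris' inequality we may multiply the probabilities of all these prohibitions.

Divide by $p\Lambda$ for each row. A shape $P$ inside the columns of $A$ can take all but $O(D)$ of the $x$ positions, whatever the earlier paths are. Since $p\sum_{i<x}(1-p^2)^{8i}=(1+O(p))\tilde X$, it contributes at least $(1-Cp\mu D)\gamma(P)$. By (2.4), each stretch of rows covered by such paths contributes $(1+O(p))/\mu$, apart from a total loss $\exp(-Cbp\mu D)=e^{-\tilde O(\mu)}$.

A shape $P$ at a given corner location contributes $(1-O(p^{1/3}))\mu\kappa\gamma(P)$. Its factor $\mu$ cancels against the following stretch. The strips contribute $e^{-aF(y)}$ times the weights of their groups of holes, up to a constant, by (2.1).

Summing over shapes and holes with (2.2) and (2.5) gives the three weights of Section 2.6, up to a factor $1-O(p^{1/3})$ per object. The truncation at length $D$ changes $\Theta$ by $O(p)$. The number of placements of the marks is at least $\prod_vl_v^{d_v}/d_v!$. Lemma 2.4 completes the proof. ∎

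*Proof of Proposition 3.1.* Let $x_1=\lceil p^{-3/4}\rceil$ and $\kappa_i=\kappa_V(x_1)\exp(-(i-1)p^{1/3})$, stopping once $\kappa_i\le p^{10}$. Let $(x_i,y_i)$ be $(\hat x(\kappa_i),\hat y(\kappa_i))$ rounded to integers. We grow a rectangle from the centre of $[n]^2$ in three stages, and multiply the probabilities by Harris' inequality.

*Stage 1.* Infect a horizontal segment of length $w=\lceil p^{-1/3}\rceil$. Require the next $y_1$ rows, within these columns, to contain exactly one infected site each, consecutive sites forming diagonal pairs. By the invariance principle, applied every $w^2$ steps, there are at least $c4^{y_1}e^{-Cy_1/w^2}$ such configurations. Since $y_1=O(1/p)$, a $w\times y_1$ rectangle is filled with probability at least $(4p)^{y_1}e^{-\tilde O(p^{-1/3})}$. By (2.1) it extends to width $x_1$ with probability at least $ce^{-x_1F(y_1)}$. By (2.7),
$$y_1G(0)+x_1F(y_1)=J(x_1,y_1)+\int_0^{y_1}\Delta(0,y)\,dy=J(x_1,y_1)+O(p^2x_1^3),$$
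and $p^2x_1^3=O(p^{-1/4})$.

*Stage 2.* Apply Lemma 3.2 between consecutive points $(x_i,y_i)$. In each block $\Delta=O(p^{2/3})$, so $aF+bG-\kappa ab$ is the increment of $J$ up to $O(1)$. By Lemma 2.3, the term $2\sqrt{\rho\Theta\kappa ab}=O(p^{-1/6})$ is the corresponding part of $\mathcal E$, with relative error $O(p^{1/3}\mu)$.

There are $O(p^{-1/3}\ell)$ blocks, and $\mu\le C(1+p^{-1/3}/i)$ in the $i$th. The errors therefore sum to $\tilde O(p^{-1/3})$. The two omitted ends of the integral $\mathcal E$ contribute $O(p^{-1/4})$, and the final value of $J$ is at most $W+1$.

*Stage 3.* Now $e^{-3py}=O(p^9)$, so with high probability the rectangle extends across $[n]^2$. With high probability every row of $[n]^2$ also contains two adjacent infected sites, and the square fills. ∎

## 4. An upper bound on simultaneous horizontal and vertical growth

Write $A\leadsto B$ if some sequence of steps, with cores of width at most $K$, leads from $A$ to $B$, and all sites of their supports in $B^+\setminus A^+$ belong to $\mathcal S$. This event is increasing and depends only on $B^+\setminus A^+$.

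**Proposition 4.1.** *Let $x\le\ell p^{-2}$ and $y\le2\ell/p$ be integers. Let $A$ have width at most $x$ and height at most $y-2\ell$. Let $B\supset A$ have $a-1$ more columns and $b-1$ more rows, where $a\le p^{1/3}\lambda$ and $b\le m$. Put $\kappa=\max\{\kappa_V(x),\kappa_H(y)\}$. Then*
$$\log\mathbb P_p(A\leadsto B)\le10\ell-aF(y)-bG(x)+R,$$
*where we may take*

*(a) $R=C\kappa ab$ in all cases;*

*(b) $R=\Psi(\kappa ab)+C\ell^2p^{-1/3}a/x$ if $x\ge m\ell^2$ and $|\log(\kappa_H/\kappa_V)|\le1/10$.*

The proof occupies this section. Put $D=\lceil\mu\ell^2\rceil$.

Define $Y\ge py$ by $f(Y)=F(y)$, so that $Y\ge c$. A strip column misses $\mathcal S$ with probability at least $e^{-py}$. Declare further columns occupied independently, making the vacancy probability $e^{-Y}$. Also declare the first $10K$ columns and the last column of each strip occupied.

Adjoin an independent copy of the random lattice. Choose enough of its columns to give, with the columns of $A$, an ordered list of $x$ *home columns*. Now fix a sequence of steps witnessing $A\leadsto B$.

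### 4.1 Covering the rows

In the north band, cover the rows from the third above $A$ to the second below the top of $B$ by successive pieces. The last piece may cover one row more. For the lowest uncovered row, take the first infected spanning pair anchored in a home column, if there is one. Otherwise take a piece from the step that added this row, by Lemma 2.2(b). Do the same in the south band.

A *cluster* is a maximal run of pieces in which consecutive pieces share a site. Distinct clusters are disjoint. A cluster with $k$ rows and $j$ defects has $k+1+j$ sites, so a cluster without defects is a path.

An *extra* is an infected band site outside $A^+$ that belongs to no cluster but is within distance $K$ of one. Assign each extra to one such cluster. The *exposed* sites of a cluster are its extras, the sites of its defects, and its sites in its first and last covered rows. Every other site of the cluster is the upper site of a diagonal piece.

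The *window* of a site consists of the columns within distance $2K$ of it. Sites in the adjoined copy have no window.

### 4.2 Accounting for the gaps

A *double* is a pair of infected band sites within $K$ columns of each other, lying in one row or in the two outermost rows of a band.

Given a gap, consider the step that adds its first column. By Lemma 2.2(c), one of the following holds.

1. The support contains a band site $v$ in the columns of the gap, at most one row beyond the current rectangle.
2. The set $M$ of that lemma has positive excess. It then contains a double, either because two of its sites share a row of $B^+$ or because it crosses both outermost rows.

In case 2 the gap *blames* this double. In case 1 it blames $v$, unless $v$ is the upper site of a diagonal piece. Such a piece is too far from $A$ to be anchored at home, so it comes from an earlier step, at which $v$ was outside the columns of the rectangle. By Lemma 2.2(c), the support of that step contains a double as well as $v$, and the gap blames that double instead.

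Each gap lies in the windows of the sites it blames. Let $U$ be the union of the blamed sets that contain no cluster site and no extra. Every other blamed set contains an exposed site. For doubles, this holds because clusters avoid the two outermost rows, and each row contains at most one upper site of a diagonal piece.

On each of the east and west sides, split $U$ into *chains*: maximal groups whose successive columns differ by at most $10K$. The windows of different chains are disjoint, and those of each chain contain a gap.

### 4.3 Extracting a diagram

Consider a cluster that is a path of length at most $D$ without extras. Call it a *corner path* if it is not anchored at home. Call it *plain* if it is anchored at home and the windows of its exposed sites meet no strip column beyond the first $10K$. All remaining clusters, and all chains with more than one site, are *irregular*.

The objects are the one-site chains and the corner paths. A one-site chain has type $\mathsf H$, and its marks are its column coordinate and its row coordinate minus one. The marks of a corner path are the column coordinate of its anchor minus $K$, and its first row.

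An object is *isolated* if:

- its marks are more than $1000D$ from the other marks and the ends of their sides;
- no exposed site of an irregular cluster, and no site of an irregular chain, is within $500D$ of it in either coordinate.

An isolated corner path with a gap in the windows of its exposed sites has type $\mathsf T$. All other corner paths have type $\mathsf V$.

**Lemma 4.2.** *The holes near an isolated corner path are passable, and the hole near an isolated $\mathsf H$ site is plugged by its column. The diagram is feasible, with coinciding marks ordered arbitrarily.*

*Proof.* Every gap near an isolated $\mathsf H$ site blames that site, and so contains its column.

Let $P$ be an isolated corner path. No other infected site is within distance $K$ of $P$. By Lemma 2.2(a), a support that meets $P$ is contained in $P$. This applies to the steps adding the rows of $P$.

It also applies to the step entering a gap near $P$. Such a gap blames a set meeting $P$. If the blame was passed from a site $v$ to an earlier support, that support lies in $P$, so $v\in P$. Projecting the trajectory of the corner of the rectangle onto the square of Section 2.4 now gives a legal route.

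For feasibility, give each mark the number of the step that adds its row or column. Give a mark with non-positive coordinate that coordinate as its time. The $\mathsf H$ constraints hold by case 1 above. The $\mathsf V$ constraints hold because the anchor is within $K$ columns of a lid trigger.

For a $\mathsf T$ object, take zones of radius $100D$ about its marks. The horizontal side has reached its zone when the first row of $P$ is added. The vertical side has reached its zone when a gap near $P$ is entered. So at some moment both sides are in their zones, and we give both marks that time. By isolation this respects the order along each side. Coinciding marks can be separated by small perturbations. ∎

### 4.4 The proof of Proposition 4.1

We take a union bound over the clusters, the extras, the set $U$ and the types. These data imply three events.

First, their sites are infected. Second, for the first row of each cluster, no earlier home column anchors an infected pair. If its first piece is not a pair anchored at home, this applies to all $x$ home columns. By the inequalities of Harris and Janson, each excluded anchor contributes $e^{-8p^2}$, with total error $\exp(O(p^3xb))=O(1)$.

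Third, and independently, all gaps lie in windows, each chain has a gap, and the holes near isolated objects are as prescribed by their types and Lemma 4.2. By (2.1), this has probability at most $Ce^{-aF(y)}$ times the following factors:

- $(1+O(p))\phi(Y)$, $1$ or $(1+O(p))(\theta(P,Y)-1)$ for an isolated object of type $\mathsf H$, $\mathsf V$ or $\mathsf T$;
- $Ct^3$ for each other chain;
- $C$ for each other corner path, each site of an irregular chain, and each exposed site of an irregular cluster.

Call a spacing between consecutive marks, or between a mark and an end, *short* if it is at most $1000D$. Each short spacing, and each site in the definition of isolation, spoils $O(1)$ otherwise isolated objects. We charge the constants of non-isolated objects to these spacings and sites.

Divide by $p\Lambda$ for each covered row. At least $b-9$ rows are covered. Summed over its position, a plain shape contributes at most $(1+O(p))\gamma(P)$. So a stretch of $n$ rows of plain paths contributes at most $e^{O(pn)}r_n$.

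A corner path at a given location contributes $\mu\kappa_V\gamma(P)$. Sum over its shape together with the following stretch. By (2.4) we obtain $(1+O(p))\kappa_V$ for type $\mathsf V$ and $(1+O(p))\kappa_V(\Theta-1)$ for type $\mathsf T$ as upper bounds. For a non-isolated path there is at most a further factor $2$, charged as before.

There are at most $C4^k(Ck)^j$ cluster shapes with $k$ rows and a total of $j$ defects and extras, and each has $O(1+j)$ exposed sites. Moreover $pk=o(1)$. A path anchored in the columns of $A$ has at most $C\min\{k,a\}$ positions at which its windows prevent it from being plain. The irregular clusters with $k$ rows and a given first row therefore have total weight at most
$$C\gamma_k\Big[(pk+\mathbf 1_{k>D})(1+\mu\kappa_Va)+p\mu\min\{k,a\}\Big].$$
Multiplying by the following stretch and summing over $k$ with (2.4) gives at most
$$\eta=C\big(p+p\mu\kappa_Va+p\min\{\mu,a\}\big).$$
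Summing over their sets of first rows, the irregular clusters contribute at most $e^{\eta b}$.

The irregular chains have total weight at most $Ct^3pab\sum_{j\ge1}(Cpb)^j\le Cpb\,\kappa ab$. Hence
$$\mathbb P_p(A\leadsto B)\le Cp^{-9}\exp\big(-aF(y)-bG(x)+\eta b+Cpb\,\kappa ab\big)\,\Sigma .\tag{4.1}$$
Here $\Sigma$ sums, over feasible diagrams and positions of their marks, the product of the object weights and a factor $C$ per short spacing.

For (a), each object has weight at most $C\kappa$ and at most $Cab$ locations, so $\Sigma\le Ce^{C\kappa ab}$. Also $\eta b\le C(1+\kappa ab)$, because $p\mu\le C$ and either $\mu\le C$ or $p\le C\kappa_V$.

For (b), we have $Y=py$, $\kappa(a+b)\le Cp^{1/3}$ and $D\le Cp^{-1/3}$. The last two terms in the exponent of (4.1) are therefore $O(1)$. Diagrams with more than $d_*=C(1+\kappa ab)$ objects contribute $O(1)$ to $\Sigma$.

On a side of length $l$, counting each short spacing $C$ times amounts to allowing each spacing $O(D)$ further values. So the weighted number of placements of $d\le d_*$ ordered marks is at most $C(l+CDd_*)^d/d!$. Lemma 2.4 now gives
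$$\log\Sigma\le C+\Psi\big((1+Cp)\kappa(a+CDd_*)(b+CDd_*)\big)\le C+\Psi(\kappa ab)+Cp^{1/3}D\kappa ab .$$
Since $\mu\kappa\le C/x$ and $b\le m$, the last term is at most $C\ell^2p^{-1/3}a/x$. ∎

## 5. The upper bound of Theorem 1.2

**Proposition 5.1.** *For $L\ge p^{-4}$, we have $\log\mathbb P_p([L]^2\text{ is IF})\le2\log L-W+\mathcal E+\tilde O(p^{-1/3})$.*

Put $x_*=\ell p^{-2}$ and $y_*=2\ell/p$, and suppose that $[L]^2$ is internally filled.

### 5.1 Seeds and bridges

Call a core *wide* if its width exceeds $K$, and *large* if it is wide or its height exceeds $m$. Every large core contains a large core of width at most $3K$ and height at most $3m$: take the earliest ancestor whose core is large.

Start with $\omega=\mathcal S\cap[L]^2$. While some large core with these bounded dimensions, arising from any initial set, has all but at most $12$ of its sites in $\omega$, remove its sites from $\omega$ and call the removed set a *seed*. Assign to the seed the box of the core, enlarged if necessary so that both dimensions are at least $3$. At the end, no large core has all but at most $12$ of its sites in $\omega$.

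If there are no seeds, every site of $[L]^2$ has a site of $\mathcal S$ in its row within distance $K$. This has probability at most $(Cp)^{cL^2}$, which is negligible. Otherwise we evolve the family of rectangles until one has width at least $x_*$ or height at least $y_*$.

If two enlarged rectangles $Q_1^+,Q_2^+$ are within distance one, replace $Q_1,Q_2$ by the box of their union. We regard this as a merger with an empty *bridge*.

Otherwise run the dynamics from $\omega$ and all the rectangles, listing initial sites first. Stop at the first site $z$ that lies in a flank, or is new and lies in a lid, or has a core whose box meets two enlarged rectangles. Such a site exists, since $[L]^2$ fills and contains a flank site.

Each earlier new site has a core with at most four sites in the rectangles, all corners of one rectangle. So the core of $z$ has at most $12$ sites outside $\omega$, and is not large. There are two cases.

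- If its box meets two enlarged rectangles, choose two of those it meets whose rows are closest. The bridge is the part of the core in the rows strictly between them. It is a ladder, possibly empty, and avoids every enlarged rectangle. Replace the two rectangles by the box of their union with the bridge.
- Otherwise $z$ is a trigger with support in $\omega$, and we perform its step.

A step $Q\to Q'$ sweeps the region $Q'^+\setminus Q^+$, which avoids all current enlarged rectangles. These contain all earlier swept regions and bridges. So the swept regions and bridges are pairwise disjoint.

### 5.2 Listing the history

We list the history of the final rectangle recursively. A seed rectangle is listed by its seed, and a step is appended to the list of its rectangle. A merged rectangle is listed by the list of one part, then that of the other, then the bridge.

Each item has an *increment*. Its *position* $(x,y)$ is $(0,\lceil2\ell\rceil)$ plus all earlier increments. A bridge of height $h$, or a seed whose core has height $h$, has increment $(12K,h+5)$. Group consecutive steps into *blocks* $A\leadsto B$, with increment $(a,b)$ as in Proposition 4.1. Close a block when $a=\lfloor p^{1/3}\lambda(x)\rfloor$, when $b=m$, or when the run of steps ends.

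By induction, the increments in the list of a rectangle sum to at least its dimensions. Truncate the list as soon as the position has $x\ge x_*$ or $y\ge y_*$. Proposition 4.1 then applies to every block at its position.

There are fewer bridges than seeds, and $O(p^{-1/3}\ell)$ seeds that are not wide. Since $\int_0^{x_*}dx/\lambda=O(\ell)$, only $O(p^{-1/3}\ell)$ blocks are closed because of their size. A list with $n_{\rm w}$ wide seeds therefore has
$$n\le4n_{\rm w}+O(p^{-1/3}\ell)\tag{5.1}$$
items. Write $[J]$ for the increment of $J$ over an item.

**Lemma 5.2.** *The final position satisfies $J\ge W-1$. With the better choice of $R$ in each block,*
$$\sum_{\text{blocks}}\big([J]-aF(y)-bG(x)+R\big)\le\mathcal E+\tilde O(p^{-1/3})+Cn .$$

*Proof of Proposition 5.1, subject to Lemma 5.2.* A given box of width $w\le3K$ and height $h\le3m$ contains at most $w4^h(hw^3)^j$ ladders of height $h$ and excess $j$. Indeed, once the excess is distributed among the rows, all but at most $3j+1$ sites have only four possible positions.

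Allowing $12$ omitted sites, the sum of $p^{\#\text{sites}}$ over the seeds or bridges with this box is at most
$$p^{-21}(4p)^h\sum_j(phw^3)^j,\qquad\text{where }phw^3\le p^{1/4}.$$
For a wide seed, Lemma 2.1 gives $j\ge(K-3)/6$, and we gain a factor $p^{400}$. By (2.7), a seed or bridge has $[J]\le h\log\frac1{4p}+6\ell$.

The block events are increasing, depend on disjoint regions, and still hold when all seeds and bridges are deleted from $\mathcal S$. So, given the sites of the seeds and bridges, we may multiply $p^{\#\text{sites}}$ by the bounds of Proposition 4.1.

All items lie in the final rectangle. After $O(L^2)$ choices of a location, there are at most $p^{-20}$ choices for the kind and the rectangles of each item. The initial value of $J$ is $O(\ell^2)$. By Lemma 5.2, the lists with given $n$ and $n_{\rm w}$ have total probability at most
$$L^2\exp\big(-W+\mathcal E+\tilde O(p^{-1/3})\big)\,p^{-50n+400n_{\rm w}} .$$
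Summing with (5.1) proves the proposition. ∎

## 6. Variational principles

### 6.1 The proof of Lemma 5.2

We have $\int_{y_*}^\infty\Gamma\le\int_0^\infty\sqrt{\kappa_V}\,\int_{y_*}^\infty\sqrt{\kappa_H}=O(p)$. This gives the first claim if $y\ge y_*$. If $x\ge x_*$, use also $\Gamma(y')\le G(x)+x\kappa_H(y')$ and $y_*G(x_*)=o(1)$.

Over a block, $\kappa_V$ and $\kappa_H$ change by factors $1+O(p^{1/3})$. Integrating (2.7) along the two routes around the block gives
$$[J]\le aF(y)+bG(x)-(1-O(p^{1/3}))\kappa ab.\tag{6.1}$$
Different blocks occupy disjoint intervals in each coordinate. We distinguish three kinds of block.

*Thin blocks* have $x<m\ell^2$. Proposition 4.1(a) bounds their total contribution by $Cpm\sum a=\tilde O(p^{-1/3})$.

For the other blocks put $\delta=\min\{1,|\log(\kappa_H/\kappa_V)|\}$. By (2.6), $\log\kappa_V$ changes by at most $\delta/2$ within distance $c\lambda\delta$ of $x$. So (2.7) gives
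$$\Delta\ge c\kappa\lambda\,\delta\min\{\delta,x/\lambda\}.$$

*Far blocks* have $\delta\min\{\delta,x/\lambda\}\ge C_1p^{1/3}$, where $C_1$ is a large constant. Then $\Delta\ge cC_1\kappa a$ along the left edge of the block. Integrating (2.7) up this edge absorbs $R=C\kappa ab$, so these blocks contribute at most zero.

*Near blocks* are the rest. They satisfy
$$\delta\le C(p^{1/6}+p^{1/3}\mu)=o(1),\tag{6.2}$$
so Proposition 4.1(b) applies and $p^{1/3}\kappa ab=O(1)$. Also $\sum a/x=O(\ell)$. By (6.1), it remains to show that over the near blocks
$$\sum2\sqrt{\rho\Theta\kappa ab}\le\mathcal E+\tilde O(p^{-1/3}).\tag{6.3}$$

First take those with $\xi\le x\le2\xi$, where $m\ell^2\le\xi\le p^{-5/6}\ell$. They have $\sum a\le C\xi$. By (6.2), they satisfy $|\log(\kappa_H/\kappa_0)|\le C\ell^2m/\xi$, so $\sum b\le C\ell^2m/(p\xi)$. By Cauchy–Schwarz their sum in (6.3) is $O(\ell\sqrt m)$. There are $O(\ell)$ dyadic values of $\xi$.

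Now let $x\ge p^{-5/6}\ell$. Then $\delta=O(p^{1/6})$ and $\kappa_H<\kappa_0$. Define
$$\alpha(\hat x(\kappa))=\sqrt{\rho\kappa\Theta\,\hat y'/\hat x'},\qquad\beta(\hat y(\kappa))=\sqrt{\rho\kappa\Theta\,\hat x'/\hat y'},$$
so that $\int\alpha=\int\beta=\mathcal E/2$. By Lemma 2.3 and the Lipschitz bounds of Section 2.5, we have $\alpha\beta\ge(1-O(p^{1/6}\mu))\rho\Theta\kappa$ throughout the block. The inequality of arithmetic and geometric means gives
$$2\sqrt{\rho\Theta\kappa ab}\le\big(1+O(p^{1/6}\mu)\big)\Big(\int_x^{x+a}\alpha+\int_y^{y+b}\beta\Big).$$
The main terms sum to at most $\mathcal E$. The errors sum to at most
$$Cp^{1/6}p^{-1/2}\int_m^{2x_*}\frac\mu\lambda\,dx=O(p^{-1/3}\ell).$$
This proves (6.3). ∎

### 6.2 Evaluating the integrals

**Lemma 6.1.** *We have $W-\mathcal E=\Phi(p)+O(p^{-1/3})$.*

*Proof.* Put $\kappa=p\nu$, $\varepsilon=8p$ and $\nu_0=21/8$, and let $X,Y,f$ be as in Section 1.3. Then $p\hat y=Y$. At $\hat x$ we have $\nu\chi(\tilde X)+\varepsilon\tilde X=1$, whereas $\nu\chi(X)=1$. By (2.3),
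$$1+\tilde X\asymp\frac1{\nu+\varepsilon},\qquad0\le X-\tilde X\le\frac{\varepsilon\tilde X}\nu,\qquad\chi'(\tilde X)-\chi'(X)=O(\varepsilon(\nu+\varepsilon)).$$
Since $\dot X=-1/(\nu^2\chi'(X))$, (2.6) yields
$$p^2\hat x'=-\frac1{\nu(\varepsilon+\nu\chi'(\tilde X))}=(1+O(p))\frac\nu{\nu+\varepsilon}\dot X .$$
Lemma 2.3 gives $\Theta(\tilde X,Y)-\Theta(X,Y)=O(\min\{\nu,\varepsilon/\nu\})=O(\sqrt p)$. Integrate $W$ by parts, using $\int_0^\nu Y=\nu Y+f$. We obtain
$$W=\frac{1+O(p)}p\int_0^{\nu_0}\frac{g_1(\nu)}{\nu+\varepsilon}\,d\nu,\qquad\mathcal E=\big(2+O(\sqrt p)\big)\sqrt{\frac\rho p}\int_0^{\nu_0}\frac{g_2(\nu)}{\sqrt{\nu(\nu+\varepsilon)}}\,d\nu,$$
where $g_1=-\nu\dot X(\nu Y+f)$ and $g_2=\sqrt{\nu^3\Theta(X,Y)\dot X\dot Y}$.

As $t\to0$, we have $Y=-\log t+O(t^3)$, $f=t^3-t^4+O(t^5)$ and $\nu=3t^3-4t^4+O(t^5)$. Hence
$$g_1=\tfrac13\log\tfrac{3e}\nu+g_3,\qquad g_3=-3^{-4/3}\nu^{1/3}+O(\nu^{2/3}),\qquad g_2=3^{-1/2}+O(\nu^{1/3}).$$
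The three integrals that we need are
$$\int_0^{\nu_0}\frac{\log(3e/\nu)}{3(\nu+\varepsilon)}\,d\nu=\frac16\log^2\frac{3e}\varepsilon-\frac16\log^2\frac{8e}7+\frac{\pi^2}{18}+O(p\ell),$$
$$\int_0^{\nu_0}\frac{g_3\,d\nu}{\nu+\varepsilon}=\int_0^{\nu_0}\frac{g_3}\nu\,d\nu+3^{-4/3}\varepsilon^{1/3}\int_0^\infty\frac{z^{-2/3}}{1+z}\,dz+O(p^{2/3}),$$
$$\int_0^{\nu_0}\frac{g_2\,d\nu}{\sqrt{\nu(\nu+\varepsilon)}}=\frac1{\sqrt3}\log\frac{4\nu_0}\varepsilon+\int_0^{\nu_0}\Big(g_2-\frac1{\sqrt3}\Big)\frac{d\nu}\nu+O(p^{1/3}).$$
The integral over $z$ equals $2\pi/\sqrt3$, and $4\nu_0/\varepsilon=21/(16p)$. Collecting terms gives (1.1). ∎

## 7. The critical probability: proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* The upper bound follows from Proposition 5.1 and Lemma 6.1.

For the lower bound, let $n=\lceil p^{-4}\rceil$. With probability at least $1-2L^2e^{-c/p^2}=1-o(1)$, every horizontal segment of length $n$ in $[L]^2$ contains two adjacent infected sites, and every vertical one contains an infected site. On this event any filled $n\times n$ square fills $[L]^2$. There are $\lfloor L/n\rfloor^2$ disjoint such squares. By Harris' inequality, Proposition 3.1 and Lemma 6.1,
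$$\mathbb P_p([L]^2\text{ is IF})\ge(1-o(1))\Big(1-\exp\big(-L^2e^{-\Phi(p)-\tilde O(p^{-1/3})}\big)\Big).$$
Both remaining claims follow. ∎

*Proof of Theorem 1.1.* As $p\to0$, we have $\Phi(p)\sim\ell^2/(6p)$ and $-\Phi'(p)\sim\ell^2/(6p^2)$. So $p_*$ is well defined, and $p_*\sim(\log\log L)^2/(12\log L)$.

Put $p_\pm=p_*\pm p_*^{5/3}\log^C(1/p_*)$, with $C$ as in Theorem 1.2. That theorem applies at both densities, and $|\Phi(p_\pm)-2\log L|$ exceeds its error term by a factor tending to infinity. The filling probability therefore tends to $1$ at $p_+$ and to $0$ at $p_-$. Hence $p_-\le p_c(L)\le p_+$ for large $L$. ∎
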